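\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb C}
\renewcommand{\P}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\Tom}{Tom}
\DeclareMathOperator{\Jer}{Jer}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\title{Fano 3-folds of degree $17/2$\\ and the complement of a plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Brown, Kasprzyk and Qureshi found three deformation families of Fano
3-folds in $\P(1^7,2)$ with the same Hilbert series. We give a short proof of
their theorem by hand. Away from finitely many curves, each of the 3-folds is a
general linear section of a smooth variety, namely the complement of a plane in
$\P^6$ or in the cone over $\P^1\times\P^2$. The Lefschetz theorem then gives all
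three Picard ranks at once, and a Taylor expansion gives the anticanonical
rings.
\end{abstract}

\section{Introduction}

\subsection{Fano 3-folds, planes and $\P^1\times\P^2$}

By a {\em Fano 3-fold} we mean a complex projective 3-fold $X$ whose
singularities are $\Q$-factorial and terminal and whose anticanonical class is
ample. Minimal generators of $R(X)=\bigoplus_{m\ge0}H^0(X,-mK_X)$ embed $X$ in a
weighted projective space, where its codimension is measured. The Hilbert series
$P_X$ of this ring need not determine the deformation family. We consider the
series numbered 26989 in the Graded Ring Database,
\begin{equation}\label{eq!P}
\begin{split}
P_{26989}(t)&=\frac{1-3t^2-4t^3+12t^4-4t^5-3t^6+t^8}{(1-t)^7(1-t^2)}\\
&=\frac{(1+t)^3}{(1-t)^4}+\frac{t^2}{(1-t)^3(1-t^2)}.
\end{split}
\end{equation}
The first summand belongs to a 3-fold $Y\subset\P^6$ of genus~5, and the second
will come from a plane $D\subset Y$. We may take $Y$ to be an intersection of
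three quadrics, or a divisor in the cone over $\P^1\times\P^2$. The cone has two
kinds of plane through its vertex, because $\P^1\times\P^2$ has two kinds of
line. These choices account for the three families below.

\subsection{The aim of this note}

We prove the following result, which is Theorem~1.1 of \cite{BKQ}.

\begin{thm}[Brown--Kasprzyk--Qureshi]\label{th!main}
The series $P_{26989}$ is the Hilbert series of three distinct deformation
families of Fano 3-folds. In each, the general member $X\subset\P(1^7,2)$ has
codimension~4, degree $-K_X^3=17/2$, one singular point, of type
$\frac12(1,1,1)$, and the following invariants.
\[
\begin{array}{l|ccc|lc}
&\rho_X&e(X)&h^{2,1}(X)&\textrm{Format of $D\subset Y$}&N\\
\hline
\textrm{Family 1}&1&-14&9&\textrm{complete intersection}&6\\
\textrm{Family 2}&2&-16&11&\Tom_3&5\\
\textrm{Family 3}&2&-12&9&\Jer_{1,3}&7
\end{array}
\]
The last two columns describe the pair $D\subset Y$ from which the family is
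constructed, $N$ being the number of nodes of $Y$.
\end{thm}

As in \cite{BKQ}, the list is not claimed to be complete. The results of that
paper on other Hilbert series are not considered here.

The proof in \cite{BKQ}, the only one of the whole statement that we know,
builds $X$ by the unprojection theorem of \cite{KM,PR}. In Families~2 and~3 it
writes $Y$ as a Pfaffian variety and studies it by the methods of \cite{BKR},
whose nonsingularity test uses computer algebra. It finds $e(X)$ by smoothing
$Y$ and counting vanishing cycles. The Picard ranks have three separate sources:
Takagi's classification \cite{Tak}, a cone over a weighted $\P^2\times\P^2$, and
a Macaulay2 computation of $T^1$ of the affine cone, interpreted by \cite{DFF}.

We use none of these. Instead we work on the open set $U=Y\setminus D$, which
$X$ and $Y$ share. The requirement that $Y$ contain $D$ creates no base points
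away from $D$, so the theorems of Bertini and Lefschetz apply directly to $U$.

\subsection{Summary of the proof}

In \S\ref{s!key} we define the three open 3-folds $U$ and find $b_2(U)$. In
\S\ref{s!graph} we complete $U$ to a Fano 3-fold by adding $N$ rational curves
through a point. In \S\ref{s!proof} we check the hypotheses of that construction
and read off $e(U)$ from the genus of a curve. Finally, \S\ref{s!TJ} matches our
varieties with the last two columns of the table.

Several ingredients are borrowed. The pairs $D\subset Y$ are those of
\cite{BKQ}, differently presented. Viewing an unprojection as the graph of a
rational form goes back to Papadakis and Reid \cite{PR}, and
Proposition~\ref{p!graph} is a direct treatment of a special case. Our formulas
for that form are the usual ones from Cramer's rule \cite{KM,Pap}. Family~1 is
No.~1.4 of \cite{Tak}, and its projection to $\P^3$ is the link studied there.
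Trigonal Fano 3-folds as divisors in scrolls, and their conic bundles, are well
known; see \cite{CPS,Pr}. Brown, Kerber and Reid \cite[\S2.1]{BKR} trace Tom and
Jerry to the two kinds of linear space in $\mathrm{Gr}(2,5)$, and the cone over
$\P^1\times\P^2$ appears there as a tangent section.

\section{The key varieties and their linear sections}\label{s!key}

Take coordinates $x=(x_0,x_1,x_2)$ and $y=(y_0,\dots,y_3)$ on $\P^6$, and let $D$
be the plane $(y=0)$. For each family we define a smooth variety $W$ and a
subvariety $U\subset W$.

\paragraph{Family 1}
Let $W=\P^6\setminus D$, and cut out $U$ by three general quadrics containing
$D$.

\paragraph{Families 2 and 3}
Give $T=\C[p_0,p_1,a_0,a_1,a_2,w]$ the bigrading
\[
\deg p_i=(1,0),\qquad \deg a_j=(0,1),\qquad \deg w=(1,1).
\]
The subring $\bigoplus_m T_{m,m}$ is generated by the $p_ia_j$ and $w$. It is the
coordinate ring of the cone $S\subset\P^6$ over $\P^1\times\P^2$, whose vertex we
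call $v$. Put
\[
(f,h)=(a_1,a_2)\ \text{ in Family 2},\qquad
(f,h)=(p_0,p_1)\ \text{ in Family 3}.
\]
Then $\ell=(a_0=f=0)$ is a line in $\P^1\times\P^2$. Let $y_0,\dots,y_3$ be the
four products $p_ia_j$ divisible by $a_0$ or $f$, let $x_0,x_1$ be the other two,
and let $x_2=w$. Thus $D$ is the cone over $\ell$. Let $W=S\setminus D$, and cut
out $U$ by a general form of bidegree $(2,3)$ in the ideal $(a_0,f)$:
\begin{equation}\label{eq!F}
F=a_0q-fr.
\end{equation}

We use the Lefschetz theorem for quasiprojective varieties in the following form
\cite[Part~II, \S1.2]{GM}; see also \cite{HL}. {\em Let $\Phi\colon W\to\P^n$ be
a morphism with finite fibres from a smooth connected variety, and let $\Lambda$
be a general linear subspace of codimension $k$. Then
$H^i(W,\Q)\to H^i(\Phi^{-1}\Lambda,\Q)$ is an isomorphism for $i<\dim W-k$.}

\begin{lem}\label{l!U}
In each family $U$ is a smooth 3-fold with $\omega_U=\cO_U(-1)$. Its second Betti
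number is $1,2,2$ respectively.
\end{lem}

\begin{proof}
For each $z\in W$ there is a form $\varphi$ with $\varphi(z)\ne0$ whose product
with every linear form on $\P^6$ belongs to our linear system. Indeed, take some
$y_i$ in Family~1, and otherwise a monomial of bidegree $(1,2)$ divisible by
$a_0$ or $f$. So the system is free on $W$ and separates points. By Bertini $U$
is a smooth 3-fold, and by Lefschetz $b_2(U)=b_2(W)$.

In Family~1, $W$ is a vector bundle over $\P^3$, so $b_2(W)=1$. Otherwise it is a
line bundle over $(\P^1\times\P^2)\setminus\ell$, so $b_2(W)=2$. Finally,
$\omega_W$ is $\cO(-7)$ or $\cO(-3,-4)$, and adjunction gives $\omega_U$.
\end{proof}

\section{Completing the complement of the plane}\label{s!graph}

\begin{prop}\label{p!graph}
Let $Y\subset\P^6$ be a projectively normal 3-fold containing $D$, such that
$U=Y\setminus D$ is smooth and $\omega_U=\cO_U(-1)$. Let $c=(c_0,\dots,c_3)$ be
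cubic forms with $y_ic_j=y_jc_i$ on $Y$. Suppose that
\begin{itemize}
\item[$(*)$] the scheme $Z=D\cap(c=0)$ consists of $N$ reduced points, and
$\dim T_zY\le4$ for each $z\in Z$.
\end{itemize}
Let $X\subset\P(1^7,2)$ be the closure of the graph of the section $s=c_i/y_i$ of
$\cO_U(2)$. Then $X$ is a Fano 3-fold with one singular point, of type
$\frac12(1,1,1)$, and
\begin{equation}\label{eq!graph}
\begin{gathered}
R(X)=\C[Y]\oplus s\,\C[x_0,x_1,x_2,s],\\
b_2(X)=b_2(U),\qquad e(X)=e(U)+N+1,
\end{gathered}
\end{equation}
where $\C[Y]$ is the homogeneous coordinate ring of $Y$.
\end{prop}

\begin{proof}
The equations of $Y$ and the equations $sy=c(x,y)$ hold on $X$. Hence
$X\cap(y\ne0)\cong U$, and the rest of $X$ lies in $\Gamma=(y=c=0)$. This set
consists of the coordinate point $P_s$ and an affine line over each point of
$Z$. We have $P_s\in X$, since otherwise the projection $X\to Y$ would be a
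dominant morphism of projective varieties missing $D\setminus Z$.

{\em Singularities.}
The chart $s=1$ is $\C^7/\pm1$. By the implicit function theorem, $y=c(x,y)$
defines a smooth 3-fold germ at $0\in\C^7$ with coordinates $x$. The preimage of
$X$ has pure dimension~3 and satisfies these equations, so it equals this germ
near $0$. Thus $P_s\in X$ has type $\frac12(1,1,1)$, and $\Gamma\subset X$.

Consider a tangent vector to $X$ at a point of $\Gamma$ over $z\in Z$. Its
$y$-component lies in $T_zY/T_zD$, of dimension at most~2. If that component is
zero, differentiating $sy=c$ shows that the image of the vector in $T_zD$ is
tangent to $Z$, and so is zero. This leaves only the $s$-direction, so $X$ is
smooth at the point.

Therefore $X$ is $\Q$-factorial and terminal. As $\Gamma$ has codimension at
least~2, we get $\cO_X(-K_X)=\cO_X(1)$, so $X$ is Fano, and
$R(X)_m=H^0(U,\cO(m))$.

{\em The ring.}
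In the chart $s=1$, an element $\psi\in R(X)_m$ is a holomorphic function of $x$
near $0$ with $\psi(-x)=(-1)^m\psi(x)$. Homogenising its Taylor series gives
\[
\psi=\sum_{j\le m/2}s^j\psi_{m-2j}(x)\quad\text{near $P_s$},
\]
where $\psi_k$ is a form of degree $k$. When a point of $U$ tends in $Y$ to a
point of $D\setminus Z$, we have $s=c_i/y_i\to\infty$, so the corresponding point
of $X$ tends to $P_s$. The sum of the terms with $j\le0$ stays bounded. Hence
subtracting from $\psi$ the finitely many terms with $j>0$ leaves a section with
no pole along $D$, and this lies in $\C[Y]$ by projective normality. The same
limit shows that a nonzero form in $s\,\C[x,s]$ has a pole along $D$, so the sum
in \eqref{eq!graph} is direct.

{\em Topology.}
We have $e(\Gamma)=N+1$. Duality on the orbifold $X$ gives
$H^i(X,U;\Q)\cong H_{6-i}(\Gamma,\Q)=0$ for $i\le3$, so $b_2(X)=b_2(U)$.
\end{proof}

\section{The three families and the proof of Theorem~\ref{th!main}}
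\label{s!proof}

For each $U$ of \S\ref{s!key} we exhibit a projectively normal closure $Y$ with
Hilbert series $(1+t)^3/(1-t)^4$, give cubics satisfying $(*)$, and compute
$e(U)$.

\subsection{The intersection of three quadrics}\label{s!one}

Write $Y=(Ay=0)$, where $A$ is a general $3\times4$ matrix of linear forms. This
complete intersection has the required Hilbert series. Let $c$ be the vector of
signed maximal minors of $A$, so that $y_ic_j=y_jc_i$ on $Y$ by Cramer's rule.

The $3\times4$ matrices of rank at most~2 form a variety of codimension~2 and
degree~6, and those of rank at most~1 have codimension~6. So $Z$ consists of
$N=6$ reduced points, at which $A$ has rank~2. Along $D$ the Jacobian matrix of
$Y$ is $(0\ A)$. This proves $(*)$, and shows that $Y$ is a complete intersection
with isolated singularities, hence projectively normal.

To compute $e(U)$, write $Ay=M(y)x+Q(y)$, where $M$ is a $3\times3$ matrix of
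linear forms and $Q$ is a column of quadrics. In $\P^2_\xi\times\P^3_y$ set
\[
\Sigma=(\xi M(y)=0),\qquad C=\Sigma\cap(\xi Q(y)=0).
\]
Compare the fibres of $U$, $\Sigma$ and $C$ over $y\in\P^3$. By linear algebra,
either $U_y$ is an affine space and $C_y=\Sigma_y$, or $U_y$ is empty and $C_y$
is a hyperplane in the projective space $\Sigma_y$. In both cases
$e(U_y)=1-e(\Sigma_y)+e(C_y)$.

The fibres of $\Sigma\to\P^2$ are the projectivised kernels of another general
$3\times4$ matrix of linear forms. Six are lines and the rest are points, so
$e(\Sigma)=9$. The curve $C$ is a smooth complete intersection of type
$(1,1)^3,(1,2)$, so $\omega_C=\cO_C(1,1)$, of degree $\binom41+2\binom42=16$.
Therefore
\[
e(U)=e(\P^3)-e(\Sigma)+e(C)=4-9-16=-21.
\]

\subsection{Two divisors in the cone}\label{s!two}

Define $Y\subset S$ by $\C[Y]=\bigoplus_m(T/F)_{m,m}$. By Bertini, the
hypersurface $(F=0)\subset\C^6$ is smooth outside the sets
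\[
(a_0=f=0),\qquad(a_0=a_1=a_2=0),\qquad(p_0=p_1=a_0w=0).
\]
It is smooth at a general point of the first, where $dF=q\,da_0-r\,df$, and the
other two have codimension~3 in $\C^6$. So $T/F$ is a normal domain. The same
holds for $\C[Y]$, which is its ring of invariants under an action of $\C^*$.

For $k\ge1$, the numbers of monomials in $p,a$ of bidegrees $(k,k)$ and
$(k-2,k-3)$ differ by $(k+1)\binom{k+2}2-(k-1)\binom{k-1}2=4k^2+2$. Allowing for
powers of $w$, the Hilbert series of $Y$ is
\[
\frac{1+\sum_{k\ge1}(4k^2+2)t^k}{1-t}=\frac{(1+t)^3}{(1-t)^4}.
\]

By \eqref{eq!F} we may put $s=hq/f=hr/a_0$ on $Y$. Each $y_i$ is divisible by $f$
or $a_0$, so the $c_i=sy_i$ are cubics. Their restrictions to $D$ are, up to
order,
\[
(x_0q,\ x_1q,\ x_0r,\ x_1r)\ \text{ in Family 2},\qquad
(x_0q,\ x_1q,\ 0,\ p_1^2r)\ \text{ in Family 3}.
\]
Here $q|_D$ is a general conic. In Family~2 so is $r|_D$, while in Family~3 the
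form $p_1^2r|_D$ is a general cubic singular at $v=(x_0=x_1=0)$. Thus $Z$ is
reduced, and consists of $v$ and 4 or 6 further points. So $N=5$ or $7$.

Away from $v$, the variety $Y$ lies in the smooth 4-fold $S\setminus v$. The
coefficient of $w^2$ in $F$ is a nonzero linear form $\alpha(a)$, so the
equations $p_0F,p_1F$ of $Y$ have independent linear parts $p_0\alpha,p_1\alpha$
at $v$. This proves $(*)$.

\subsection{Two plane septics}\label{s!septics}

We compute $e(U)$ in Families 2 and 3. For fixed $a\in\P^2$, the form $F$ is a
quadratic form $F_a$ in $p_0,p_1,w$. The diagonal entries of its matrix have
degrees $3,3,1$ in $a$, so $\Delta=(\det F_a=0)$ has degree~7. Let $Y'\to\P^2$ be
the family of loci $(F_a=0)\subset\P^2$. The natural map $Y'\to Y$ is bijective
except over $v$, where the fibre is the line $(\alpha=0)$. Hence
$e(U)=e(Y')-1-e(D)=e(Y')-4$.

The locus $(F_a=0)$ has Euler characteristic 2 in rank~3, and 3 in rank 2 or~0.
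We check below that rank~1 does not occur, so $e(Y')=6+e(\Delta)$ and
\[
e(U)=e(\Delta)+2.
\]
Let $B\subset\P^2$ be the image of $\ell$. For $a\notin B$, every quadratic form
occurs as $F_a$ for some $F$ in \eqref{eq!F}. Forms of rank at most~1 have
codimension~3. So by Bertini, away from $B$ the rank is at least~2 and $\Delta$
is smooth.

In Family~2, $B$ is the point $(a_0=a_1=0)$, and $F_a=0$ there. The leading term
of $\det F_a$ is $\det(a_0q|_D-a_1r|_D)$, the discriminant of a general pencil of
conics. So $\Delta$ has an ordinary triple point.

In Family~3, $B$ is the line $(a_0=0)$. Write $r=r_0p_0+r_1p_1+r_2w$ with $r_i$
forms in $a$. As $r_1,r_2$ have no common zero on $B$, the form $F_a=-p_0r$ has
rank~2 there, with kernel $(0,r_2,-r_1)$. Expanding the determinant gives
\[
\det F_a\equiv-\tfrac14\,a_0\,q_a(0,r_2,-r_1)\pmod{a_0^2}.
\]
As $q$ varies, the sextic $q_a(0,r_2,-r_1)$ moves in a free system on $B$, so it
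has six simple zeros. Thus $\Delta$ is the union of $B$ and a transverse sextic,
and has six nodes.

A smooth plane septic has $e=-28$. An ordinary triple point adds 4, and a node
adds~1. Hence $e(\Delta)=-24$ or $-22$, and
\[
e(U)=-22\ \text{ in Family 2},\qquad e(U)=-20\ \text{ in Family 3}.
\]

\subsection{The invariants}

Proposition~\ref{p!graph} now gives three Fano 3-folds $X$, each with a single
$\frac12(1,1,1)$ point. By \eqref{eq!graph} and \eqref{eq!P} we have
$P_X=P_{26989}$, and the pole at $t=1$ gives $-K_X^3=8+\frac12$. The ring $R(X)$
is minimally generated by $x,y,s$, so $X\subset\P(1^7,2)$ has codimension~4. The
three Euler characteristics are
\[
-21+6+1=-14,\qquad-22+5+1=-16,\qquad-20+7+1=-12.
\]
Kawamata--Viehweg vanishing gives $H^i(\cO_X)=0$ for $i>0$. So $\rho_X=b_2(X)$,
which is $1,2,2$ by Lemma~\ref{l!U}. Poincar\'e duality and the Hodge
decomposition for projective orbifolds \cite{St} then give
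$e(X)=2+2\rho_X-2h^{2,1}(X)$, so that $h^{2,1}(X)=9,11,9$.

These properties pass to the general member of any deformation family containing
$X$. Indeed, isolated quotient singularities of dimension~3 are rigid \cite{Sch},
so a small deformation of $X$ is a Fano 3-fold with the same singularity and the
same topology. By vanishing again, the anticanonical rings form a flat family.
So the Hilbert series is constant and the eight generators lift, the one of
degree~2 being still needed because $K$ is not Cartier. Since the Euler
characteristics differ, the three families are distinct.

\section{Nodes, Tom and Jerry}\label{s!TJ}

Only the last two columns of the table remain. Nothing above depends on them.

\paragraph{The nodes}
At a point of $D$ where $c_i\ne0$, the relations $y_jc_i=y_ic_j$ show that $y_i$
generates the ideal $I_D$ of $D$ in $Y$. So $Y$ is smooth there and $s$ has a
simple pole. By \eqref{eq!graph}, the module $\Hom(I_D,\C[Y])$ is therefore
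generated by $1$ and $s$. In other words, $s$ is the unprojection variable of
\cite{PR}.

Near a point of $Z$ other than $v$, the variety $Y$ is a hypersurface
$(y'g'+y''g''=0)$ in a smooth 4-fold, where $D=(y'=y''=0)$ and $g',g''$ cut out
$Z$ on $D$. In Families 2 and~3 this is \eqref{eq!F}. In Family~1 it follows by
splitting off an invertible $2\times2$ block of $A$. As $Z$ is reduced,
$y',y'',g',g''$ are local coordinates, and the point is a node.

Near $v$, the 4-fold $(p_0F=p_1F=0)$ is smooth, and some $2\times2$ minor of
$(p_ia_j)$ is nondegenerate on its tangent space $(p_0\alpha=p_1\alpha=0)$. That
minor cuts out a 3-fold node, which contains the germ of $Y$ and so equals it.
Thus $Y$ has exactly $N$ nodes.

\paragraph{The formats}
Family~1 is a complete intersection by construction. In the other two, write
$F=a_0g_0+a_1g_1+a_2g_2$ with quadrics $g_j$. The equations of $Y$ are the minors
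of $(p_ia_j)$ together with $p_0F$ and $p_1F$. These are the maximal Pfaffians of
the skew $5\times5$ matrix with upper triangle
\[
\begin{pmatrix}
0&p_0a_0&p_0a_1&p_0a_2\\
&p_1a_0&p_1a_1&p_1a_2\\
&&g_2&-g_1\\
&&&g_0
\end{pmatrix}.
\]
In Family~2, the condition $F\in(a_0,a_1)$ says exactly that we can choose
$g_2\in I_D$. Then all entries outside row and column~5 lie in $I_D$, which is
$\Tom_3$ after exchanging the indices 3 and~5. In Family~3, the condition
$F\in(a_0,p_0)$ says exactly that we can choose $g_1,g_2\in I_D$. Then all
entries in rows and columns 1 and~3 lie in $I_D$, which is $\Jer_{1,3}$.

Conversely, a general matrix of these degrees in either format has zero $(1,2)$
entry and six independent linear entries, so it has the displayed shape in
suitable coordinates. Our families are therefore those of \cite{BKQ}, and
Theorem~\ref{th!main} is proved.

\end{document}
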